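\documentclass[reqno]{amsart}
\usepackage{amssymb,amsfonts,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\title[Asymptotic Plateau problem]{A Short Solution of the Asymptotic Plateau Problem for $p$-Convex Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Shi and Sui: for every $\sigma\in(0,1)$, the boundary of a smooth bounded mean-convex domain is the asymptotic boundary of a unique $p$-convex graph in hyperbolic space whose $p$-fold sums of principal curvatures have normalized geometric mean $\sigma$. The uniform curvature estimate comes from one application of the maximum principle, in which the only delicate third-order term is cancelled by a single Cauchy--Schwarz inequality. Its constant is explicit and independent of the dimension. A separate final section extends the existence theorem to all curvature functions of the Guan--Spruck class.
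\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $\mathbb H^{n+1}$ be the half-space $\{(x,x_{n+1}):x\in\mathbb R^n,\ x_{n+1}>0\}$ with the metric $\bar g=x_{n+1}^{-2}\sum_{i=1}^{n+1}dx_i^2$. The asymptotic Plateau problem asks for a complete hypersurface $\Sigma$, with given boundary at infinity, whose principal curvatures satisfy
\begin{equation}\label{eq:main}
f(\kappa_1,\dots,\kappa_n)=\sigma
\end{equation}
for a symmetric function $f$ and a constant $\sigma\in(0,1)$. For minimal hypersurfaces it goes back to Anderson \cite{And}. For constant Gauss curvature and constant mean curvature, see Rosenberg--Spruck \cite{RS} and Guan--Spruck \cite{GS00}.

For general $f$, Guan--Spruck--Szapiel \cite{GSS} and Guan--Spruck \cite{GS10} look for $\Sigma$ as the graph of a function $u$ over a bounded domain $\Omega\subset\mathbb R^n$. They obtain $u$ as a limit of solutions of
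\begin{equation}\label{eq:approx}
f(\kappa[u])=\sigma\quad\text{in }\Omega,\qquad u=\epsilon\quad\text{on }\partial\Omega .
\end{equation}
If $\partial\Omega$ is mean-convex, meaning that its Euclidean mean curvature for the inner normal is nonnegative, then \eqref{eq:approx} is solvable for all $\sigma\in(0,1)$ and small $\epsilon>0$. The difficulty is to bound the curvature independently of $\epsilon$. This was done for $\sigma>0.3704$ in \cite{GS10}, and Xiao \cite{Xiao} reduced the threshold to about $0.146$. The whole interval is covered for locally strictly convex hypersurfaces by \cite{GS11,GSX}. For the elementary symmetric functions it is covered by Mei--Yan \cite{MY}, after work of Lu \cite{Lu} and Wang; see also \cite{Wang}.

Let $n\ge3$, $2\le p\le n-1$ and $N=\binom np$. The letter $I$ always denotes a $p$-element subset of $\{1,\dots,n\}$. We consider
\begin{equation}\label{eq:operator}
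f(\kappa)=\frac1p\Big(\prod_I\lambda_I\Big)^{1/N},\qquad \lambda_I=\sum_{i\in I}\kappa_i,
\end{equation}
on the cone $\mathcal P_p$ where all $\lambda_I$ are positive. A positive function, or its graph, is \emph{admissible} if its curvature vector lies everywhere in the cone on which $f$ is defined. For $\mathcal P_p$ this is called $p$-convexity; compare \cite{HL}. Euclidean estimates for this operator are due to Dinew \cite{Dinew} and Dong \cite{Dong}, among others. In hyperbolic space, the cases $(n,p)=(3,2)$ and $(4,3)$ were treated by Chen--Sui--Sun and by Sui; see \cite[Section~1]{SS} for references. Shi and Sui \cite{SS} then settled all cases.

We orient graphs upward, so that horizontal horospheres have principal curvatures $1$. We write $\kappa_{\max}$ for the largest principal curvature and
\[
\vartheta=\nu^{n+1}=(1+|Du|^2)^{-1/2}
\]
for the last component of the Euclidean unit normal. Our purpose is to give a simpler proof of the following result.

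\begin{thm}[{Shi--Sui \cite[Theorem~1.1]{SS}}]\label{thm:plateau}
Let $n\ge3$, $2\le p\le n-1$ and $\sigma\in(0,1)$, and let $f$ be given by \eqref{eq:operator}. If $\Omega\subset\mathbb R^n$ is a bounded domain with smooth mean-convex boundary, then the problem
\[
f(\kappa[u])=\sigma\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega
\]
has exactly one positive admissible solution $u\in C^2(\Omega)\cap C(\overline\Omega)$. Moreover,
\begin{gather*}
u\in C^\infty(\Omega)\cap C^1(\overline\Omega),\qquad u^2\in C^{1,1}(\overline\Omega),\\
\vartheta\ge\sigma\quad\text{in }\Omega,\qquad \vartheta=\sigma\quad\text{on }\partial\Omega,\\
\sup_\Omega\max_i|\kappa_i|+\sup_\Omega u|D^2u|\le C(n,p,\sigma,\Omega).
\end{gather*}
The graph of $u$ is a complete, properly embedded hypersurface whose asymptotic boundary is $\partial\Omega\times\{0\}$.
\end{thm}

The main step is the next estimate. It contains \cite[Theorem~1.2]{SS}, and its constant is explicit and does not involve $n$.

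\begin{thm}\label{thm:estimate}
Let $n,p,f$ be as above, let $\sigma>0$, and let $\Omega\subset\mathbb R^n$ be a bounded smooth domain. Suppose that $u\in C^4(\Omega)\cap C^2(\overline\Omega)$ is admissible and positive on $\overline\Omega$, and that its graph $\Sigma$ satisfies \eqref{eq:main} and $\vartheta\ge\sigma$. Then
\[
\sup_\Sigma\max_i|\kappa_i|\le\frac{p-1}{\sigma^2}\max\Big\{p,\ \frac4\sigma,\ \max_{\partial\Sigma}\kappa_{\max}\Big\},
\]
where $\partial\Sigma$ is the graph of $u$ over $\partial\Omega$.
\end{thm}

Shi and Sui maximize $(\sum_i\kappa_i)/\vartheta^{1+1/p}$. This produces a constrained quadratic form in the third derivatives for each principal direction. They prove two lower bounds for these forms, distinguishing the signs of $\kappa_i$. One bound yields semiconvexity at the maximum point, and the other then closes the estimate.

We maximize $\kappa_{\max}/\vartheta^{p/(p-1)}$ instead. Only the direction of $\kappa_1=\kappa_{\max}$ now requires a concavity inequality, and that inequality is Cauchy--Schwarz combined with
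\[
\lambda_I+\sum_{j\in I}(\kappa_1-\kappa_j)=p\kappa_1 .
\]
Neither of the two bounds of \cite{SS} is needed, nor is the semiconvexity step.

The closest earlier argument is that of Mei--Yan \cite{MY} for the elementary symmetric functions, which builds on Lu \cite{Lu}. Test functions of the form $\kappa_{\max}/\vartheta^\beta$ and the arrangement of the third-order terms come from those papers. Lemma~\ref{lem:Q} below is an elementary counterpart, for \eqref{eq:operator}, of the concavity inequality of Yan \cite{Yan} on which \cite{MY} relies. Cauchy--Schwarz is also applied one subset at a time in \cite[Lemma~4.2]{SS}, to a different form. Both \cite{MY} and \cite{SS} finish, as we do, by comparing each $\partial f/\partial\kappa_j$ with the sum of these derivatives.

Section~\ref{sec:prelim} collects standard material, including the Guan--Spruck results on \eqref{eq:approx}, which \cite{SS} also uses. Section~\ref{sec:setup} derives the differential inequality for $\kappa_{\max}$, and Section~\ref{sec:Q} bounds the quadratic form in it. Both theorems are proved in Section~\ref{sec:estimate}. Section~\ref{sec:general}, which they do not depend on, extends Theorem~\ref{thm:plateau} to general $f$.

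\section{Preliminaries}
\label{sec:prelim}

\subsection{Graph equation}

Let $I_n$ be the identity matrix and put $\gamma=(I_n+Du\otimes Du)^{-1/2}$. By \cite[Section~2]{GS10}, the principal curvatures of the graph of $u$ are the eigenvalues of
\begin{equation}\label{eq:graph}
A[u]=\vartheta\,\big(I_n+u\,\gamma\,D^2u\,\gamma\big).
\end{equation}
If $\vartheta\ge\sigma$, the eigenvalues of $\gamma$ lie in $[\sigma,1]$, so bounds for $|\kappa|$ and for $u|D^2u|$ are equivalent. We write $F(A)$ for the value of $f$ at the eigenvalues of $A$. Derivatives of $f$ and $F$ are denoted by $f_i,f_{ij}$ and $F^{ij},F^{ij,kl}$.

\subsection{Structural properties}

Let $K\subset\mathbb R^n$ be an open symmetric convex cone containing the positive orthant, and let $\mathbf 1=(1,\dots,1)$. A symmetric function $f\in C^\infty(K)\cap C(\overline K)$ belongs to the \emph{Guan--Spruck class} if
\begin{itemize}
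\item $f$ is concave and homogeneous of degree one, and $f(\mathbf 1)=1$;
\item $f>0$ and $f_i>0$ in $K$, and $f=0$ on $\partial K$;
\item for some $\varepsilon_0>0$, $\lim_{R\to\infty}f(\kappa+Re_n)\ge1+\varepsilon_0$ uniformly for $\kappa$ near $\mathbf 1$.
\end{itemize}
The function \eqref{eq:operator} is in this class, with $K=\mathcal P_p$. Indeed, it is the geometric mean of the linear forms $\lambda_I/p$, and $f(\kappa+Re_n)\ge cR^{p/n}$ for $\kappa$ near $\mathbf 1$.

For every $f$ in the class, homogeneity and the tangent plane inequalities at $\kappa$ and at $\mathbf 1$ give
\begin{equation}\label{eq:structure}
\sum_if_i\kappa_i=f,\qquad \sum_if_i\ge1,\qquad \sum_i\kappa_i\ge nf>0 .
\end{equation}
The admissible matrices form a convex cone, on which $F$ is smooth, increasing and concave \cite{CNS}. At $A=\operatorname{diag}(\kappa)$ one has $F^{ij}=f_i\delta_{ij}$ and, for symmetric $B$,
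\begin{equation}\label{eq:spectral}
\sum_{i,j,k,l}F^{ij,kl}B_{ij}B_{kl}=\sum_{i,j}f_{ij}B_{ii}B_{jj}+\sum_{i\ne j}\frac{f_i-f_j}{\kappa_i-\kappa_j}B_{ij}^2 ;
\end{equation}
see \cite[Theorem~5.1]{Andrews}. The quotients, read as limits when $\kappa_i=\kappa_j$, are nonpositive by concavity and symmetry.

\begin{thm}[{Guan--Spruck \cite[Theorems~1.3 and~5.1]{GS10}}]\label{thm:GS}
Let $f$ be in the Guan--Spruck class, let $\sigma\in(0,1)$, and let $\Omega$ be a bounded domain with smooth mean-convex boundary. For all small $\epsilon>0$, problem \eqref{eq:approx} has an admissible solution $u^\epsilon\in C^\infty(\overline\Omega)$. It satisfies $\vartheta\ge\sigma$ on $\overline\Omega$ and $u^\epsilon|D^2u^\epsilon|\le C$ on $\partial\Omega$, with $C$ independent of $\epsilon$.
\end{thm}

\begin{lemma}[Comparison]\label{lem:comparison}
Let $U\subset\mathbb R^n$ be a bounded domain, and let $u,\tilde u\in C^2(U)\cap C(\overline U)$ be positive admissible solutions of \eqref{eq:main} in $U$. Suppose that one of them has $\vartheta>\sigma$ throughout $U$. If $u\le\tilde u$ on $\partial U$, then $u\le\tilde u$ in $U$.
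\end{lemma}

\begin{proof}
At a positive maximum of $u-\tilde u$ we have $Du=D\tilde u$, $D^2u\le D^2\tilde u$ and $s=\tilde u/u\in(0,1)$. Then \eqref{eq:graph} gives $A[\tilde u]\ge sA[u]+(1-s)\vartheta I_n$. Monotonicity and concavity yield $\sigma\ge s\sigma+(1-s)\vartheta>\sigma$, which is absurd.
\end{proof}

\subsection{Geometric identities on $\Sigma$}

Let $\Sigma$ be an admissible $C^4$ graph satisfying \eqref{eq:main}, with hyperbolic unit normal $\mathbf n$ and second fundamental form $h$. The connections of $\mathbb H^{n+1}$ and $\Sigma$ are $\mathbf D$ and $\nabla$. Subscripts on functions on $\Sigma$, and additional subscripts on $h_{ij}$, denote covariant derivatives in an orthonormal frame $\tau_1,\dots,\tau_n$ that diagonalizes $h$ at the point considered. Put
\[
L=\sum_{i,j}F^{ij}\nabla_{ij},\qquad a_i=\frac{u_i}u,\qquad T=\sum_if_i(1+\kappa_i^2).
\]
The following identities are known \cite{GS11}; we include the short derivation.

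\begin{lemma}\label{lem:angle}
On $\Sigma$,
\begin{gather}
\sum_ia_i^2=1-\vartheta^2,\qquad \vartheta_i=(\vartheta-\kappa_i)a_i,\label{eq:first}\\
L\frac1u=\frac1u\Big(\sum_if_i-\sigma\vartheta\Big),\qquad
L\frac\vartheta u=\frac1u\Big(\sigma-\vartheta\sum_if_i\kappa_i^2\Big),\label{eq:linear}\\
L\vartheta=\sigma(1+\vartheta^2)-\vartheta T+2\sum_if_ia_i\vartheta_i.\label{eq:Ltheta}
\end{gather}
\end{lemma}

\begin{proof}
The function $v=1/x_{n+1}$ satisfies $|\mathbf Dv|=v$ and $\mathbf D^2v=v\bar g$. On $\Sigma$ we have $v_i=-va_i$ and $\mathbf n(v)=-\vartheta v$. Hence $\sum_ia_i^2+\vartheta^2=1$, and the Gauss and Weingarten formulas give
\[
v_{ij}=v(\delta_{ij}-\vartheta h_{ij}),\qquad (\vartheta v)_i=\sum_jh_{ij}v_j .
\]
This proves \eqref{eq:first} and the formula for $Lv$. Differentiating the last identity gives the formula for $L(\vartheta v)$, since $\sum_if_ih_{iji}=\sum_if_ih_{iij}=0$ by the Codazzi equations and \eqref{eq:main}. Finally, \eqref{eq:Ltheta} follows from $L(\vartheta v)=vL\vartheta+\vartheta Lv-2v\sum_if_ia_i\vartheta_i$.
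\end{proof}

\subsection{Cone identities}

For the function \eqref{eq:operator} and every index $j$,
\begin{equation}\label{eq:cone}
f_j=\frac fN\sum_{I\ni j}\frac1{\lambda_I},\qquad
pf_j\le\sum_if_i,\qquad
\kappa_j>-(p-1)\kappa_{\max}.
\end{equation}
The first formula comes from differentiating $\log f$. Its sum over $j$ is $\frac{pf}N\sum_I\lambda_I^{-1}$, which gives the second. The third holds because $0<\lambda_I\le\kappa_j+(p-1)\kappa_{\max}$ for $I\ni j$.

\section{Setup for the curvature estimate}
\label{sec:setup}

In this section $f$ is any function of the Guan--Spruck class. Suppose that a $C^2$ function $\varphi$ on $\Sigma$ satisfies $\varphi\ge\kappa_{\max}$, with equality at an interior point $X_0$. At $X_0$, order the curvatures so that
\[
\kappa_1=\dots=\kappa_m>\kappa_{m+1}\ge\dots\ge\kappa_n .
\]
Note that $\kappa_1>0$ by \eqref{eq:structure}. Set
\begin{equation}\label{eq:Qdef}
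y_i=\frac{\varphi_i}\varphi,\qquad t_i=h_{ii1},\qquad
Q=-\sum_{i,j}f_{ij}t_it_j+2\sum_{j>m}\frac{f_jt_j^2}{\kappa_1-\kappa_j}.
\end{equation}

\begin{lemma}\label{lem:support}
At $X_0$ we have $t_1=\kappa_1y_1$, $t_j=y_j=0$ for $1<j\le m$, and
\begin{equation}\label{eq:support}
\frac{L\varphi}\varphi\ge\sigma\kappa_1-T+\sum_{j>m}\frac{2\kappa_1}{\kappa_1-\kappa_j}f_jy_j^2+\frac Q{\kappa_1}.
\end{equation}
\end{lemma}

\begin{proof}
We start as in \cite[Lemma~5]{BCD}. Fix $i$ and parallel transport the frame along the geodesic $s\mapsto\exp_{X_0}(s\tau_i)$. For constants $\xi_j$, let $V=\tau_1+s\sum_{j>1}\xi_j\tau_j$. The function $\varphi|V|^2-h(V,V)$ is nonnegative and vanishes at $s=0$. Its first two derivatives there give $\varphi_i=h_{11i}$ and
\[
\varphi_{ii}-h_{11ii}-4\sum_{j>1}\xi_jh_{1ji}+2\sum_{j>m}(\kappa_1-\kappa_j)\xi_j^2\ge0 .
\]
As the $\xi_j$ are arbitrary, $h_{1ji}=0$ for $1<j\le m$. With the Codazzi equations, this proves the claims about $t$ and $y$.

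Now take $\xi_j=h_{1ji}/(\kappa_1-\kappa_j)$ for $j>m$, multiply by $f_i$ and sum over $i$. Keeping only the squares with $i=1$ or $i=j$, we get
\begin{equation}\label{eq:step1}
L\varphi\ge\sum_if_ih_{11ii}+2\sum_{j>m}\frac{f_1\varphi_j^2+f_jt_j^2}{\kappa_1-\kappa_j}.
\end{equation}
The commutation formula $h_{11ii}=h_{ii11}+(\kappa_1\kappa_i-1)(\kappa_1-\kappa_i)$ and $\sum_if_i\kappa_i=\sigma$ give
\begin{equation}\label{eq:step2}
\sum_if_ih_{11ii}=\sum_if_ih_{ii11}+\sigma(1+\kappa_1^2)-\kappa_1T .
\end{equation}
Differentiating \eqref{eq:main} twice in the direction $\tau_1$ and using \eqref{eq:spectral} with $B_{ij}=h_{ij1}$, we find
\begin{equation}\label{eq:step3}
\sum_if_ih_{ii11}\ge-\sum_{i,j}f_{ij}t_it_j+2\sum_{j>m}\frac{f_j-f_1}{\kappa_1-\kappa_j}\varphi_j^2 .
\end{equation}
Add \eqref{eq:step1}--\eqref{eq:step3}, divide by $\varphi=\kappa_1$, and discard the term $\sigma/\kappa_1$.
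\end{proof}

\section{A lower bound for the quadratic form}
\label{sec:Q}

\begin{lemma}\label{lem:Q}
If $f$ is given by \eqref{eq:operator}, then the quantity $Q$ in \eqref{eq:Qdef} satisfies
\[
Q\ge\frac{f_1t_1^2}{p\kappa_1}=\frac{\kappa_1}pf_1y_1^2 .
\]
\end{lemma}

\begin{proof}
Write $t_I=\sum_{j\in I}t_j$. Since $\sum_if_it_i=0$ by \eqref{eq:main}, differentiating $\log f$ twice gives $-\sum_{i,j}f_{ij}t_it_j=\frac\sigma N\sum_It_I^2/\lambda_I^2$. Insert this and the formula \eqref{eq:cone} for $f_j$ into $Q$. Dropping the factor $2$ and the sets that do not contain $1$, we obtain
\[
Q\ge\frac\sigma N\sum_{I\ni1}\frac1{\lambda_I}\Bigg(\frac{t_I^2}{\lambda_I}+\sum_{j\in I,\ j>m}\frac{t_j^2}{\kappa_1-\kappa_j}\Bigg).
\]
The denominators inside the parentheses add up to $p\kappa_1$. Also $t_I-\sum_{j\in I,\,j>m}t_j=t_1$, because $t_j=0$ for $1<j\le m$. By Cauchy--Schwarz, the expression in parentheses is at least $t_1^2/(p\kappa_1)$. The remaining factors sum to $f_1$.
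\end{proof}

\section{Uniform global curvature estimate}
\label{sec:estimate}

\begin{proof}[Proof of Theorem~\ref{thm:estimate}]
Let $\beta=p/(p-1)\le2$, and let $\kappa_{\max}/\vartheta^\beta$ attain its maximum $M$ at $X_0$. Since $\sigma\le\vartheta\le1$, we have $\kappa_{\max}\le\sigma^{-2}\kappa_{\max}(X_0)$ everywhere, and $|\kappa_j|\le(p-1)\kappa_{\max}$ by \eqref{eq:cone}. We may therefore assume that $X_0$ is an interior point with $\kappa_1=\kappa_{\max}(X_0)\ge p$. It suffices to show that $\kappa_1\le4/\sigma$.

Apply Section~\ref{sec:setup} to $\varphi=M\vartheta^\beta$. Here $y_i=\beta\vartheta_i/\vartheta$ and $(\beta-1)/\beta=1/p$, so \eqref{eq:Ltheta} gives
\[
\frac{L\varphi}\varphi=\beta\sigma\Big(\vartheta+\frac1\vartheta\Big)-\beta T+\sum_if_i\Big(2a_iy_i+\frac{y_i^2}p\Big).
\]
We compare this with \eqref{eq:support}. The term $f_1y_1^2/p$ is at most $Q/\kappa_1$ by Lemma~\ref{lem:Q}. By \eqref{eq:first}, $a_1y_1=\beta a_1^2(\vartheta-\kappa_1)/\vartheta\le0$. The terms with $1<i\le m$ vanish. What remains is
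\begin{equation}\label{eq:lead}
\beta\sigma\Big(\vartheta+\frac1\vartheta\Big)\ge\sigma\kappa_1+\frac T{p-1}+\sum_{j>m}f_j\big(c_jy_j^2-2a_jy_j\big),
\qquad c_j=\frac{2\kappa_1}{\kappa_1-\kappa_j}-\frac1p .
\end{equation}

If $\kappa_j\ge-\kappa_1$, then $c_j\ge(p-1)/p$. Otherwise $\kappa_j^2>p^2$, and $c_j>1/p$ because $\kappa_1-\kappa_j<p\kappa_1$ by \eqref{eq:cone}. In both cases $c_j>0$ and
\[
\frac{f_j}{c_j}\le\frac{pf_j+f_j\kappa_j^2}{p-1}\le\frac T{p-1},
\]
where the last step uses $pf_j\le\sum_if_i$. Completing the squares and using $\sum_ja_j^2\le1$, we get
\[
\sum_{j>m}f_j\big(c_jy_j^2-2a_jy_j\big)\ge-\sum_{j>m}\frac{f_j}{c_j}a_j^2\ge-\frac T{p-1}.
\]
Thus \eqref{eq:lead} gives $\kappa_1\le\beta(\vartheta+1/\vartheta)\le4/\sigma$.
\end{proof}

The passage to the limit follows the scheme of \cite{GS10}, to which \cite{SS} refers for this step. We write it out for completeness.

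\begin{proof}[Proof of Theorem~\ref{thm:plateau}]
Let $d=\operatorname{dist}(\cdot,\partial\Omega)$ and $\mu=\sqrt{1-\sigma^2}/\sigma$, and take $u^\epsilon$ from Theorem~\ref{thm:GS}. Then $|Du^\epsilon|\le\mu$. By the boundary estimate in that theorem, \eqref{eq:graph} and Theorem~\ref{thm:estimate},
\begin{equation}\label{eq:uniform}
|\kappa[u^\epsilon]|+u^\epsilon|D^2u^\epsilon|\le C\quad\text{in }\Omega,
\end{equation}
with $C$ independent of $\epsilon$.

\emph{Height bounds.} For a ball $B_r(x_0)\subset\Omega$, put $R=r/\sqrt{1-\sigma^2}$ and
\[
\underline u(x)=\sqrt{R^2-|x-x_0|^2}-\sigma R .
\]
This function vanishes on $\partial B_r(x_0)$. Inside the ball, its graph has $\kappa=\sigma\mathbf 1$ and $\vartheta=\sigma+\underline u/R>\sigma$. Hence $u^\epsilon\ge\underline u$ there, by Lemma~\ref{lem:comparison}. Taking $r=d(x_0)$, and using the gradient bound for the upper estimate, we obtain
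\begin{equation}\label{eq:height}
\sqrt{\frac{1-\sigma}{1+\sigma}}\;d\le u^\epsilon\le\epsilon+\mu d .
\end{equation}

\emph{Existence.} Since $f$ vanishes on the boundary of its cone, \eqref{eq:uniform} confines $\kappa[u^\epsilon]$ to a fixed compact subset of the open cone. By \eqref{eq:height}, on each compact subset of $\Omega$ the functions $u^\epsilon$ are bounded in $C^2$ and the concave equation $F(A[u^\epsilon])=\sigma$ is uniformly elliptic. By the interior Evans--Krylov and Schauder estimates \cite[Chapters~6 and~17]{GT}, a sequence of them converges in $C^\infty_{\rm loc}(\Omega)\cap C(\overline\Omega)$ as $\epsilon\to0$. The limit $u$ is a positive admissible solution that vanishes on $\partial\Omega$ and satisfies $\vartheta\ge\sigma$ and \eqref{eq:uniform}. Its graph is closed in $\mathbb H^{n+1}$, hence properly embedded and complete, and has asymptotic boundary $\partial\Omega\times\{0\}$.

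\emph{Boundary regularity.} The Hessian $D^2(u^2)=2Du\otimes Du+2uD^2u$ is bounded and $\partial\Omega$ is smooth, so $u^2\in C^{1,1}(\overline\Omega)$. The barriers $\underline u$ over interior tangent balls of a fixed radius $r$ show that, near $\partial\Omega$,
\[
\mu d\ge u\ge\sqrt{\sigma^2R^2+2rd-d^2}-\sigma R\ge\mu d-Cd^2 .
\]
In that region we also have $|D^2(u-\mu d)|\le C/d$. Taylor's formula on segments of length $\ell=d^{3/2}$ gives
\[
|D(u-\mu d)|\le C\big(d^2/\ell+\ell/d\big)=2C\sqrt d .
\]
So $u\in C^1(\overline\Omega)$, and on $\partial\Omega$ we have $|Du|=\mu$, that is, $\vartheta=\sigma$.

\emph{Uniqueness.} As in \cite{GSX}, consider $\eta=(\vartheta-\sigma)/u\ge0$. By \eqref{eq:linear} and \eqref{eq:structure},
\[
uL\eta=-\vartheta\sum_if_i(\kappa_i-\sigma)^2-\sigma(1-\sigma\vartheta)\Big(\sum_if_i-1\Big)\le0 .
\]
At a maximum point of $u$ we have $\vartheta=1$, so $\eta\not\equiv0$. The strong maximum principle gives $\vartheta>\sigma$ in $\Omega$. Lemma~\ref{lem:comparison}, applied in both directions, now shows that every positive admissible solution in $C^2(\Omega)\cap C(\overline\Omega)$ with zero boundary values equals $u$.
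\end{proof}

\section{General curvature functions}
\label{sec:general}

The proofs of Theorems~\ref{thm:plateau} and~\ref{thm:estimate} are complete. We add that Lemma~\ref{lem:Q} can be avoided if the constant in the maximum principle is allowed to depend on $\Omega$. This confirms the expectation, stated in \cite[Section~1]{GS10}, that the existence theorem of that paper holds for all $\sigma\in(0,1)$.

\begin{thm}\label{thm:general}
Let $n\ge2$ and let $f$ be any function of the Guan--Spruck class. Then the conclusions of Theorem~\ref{thm:plateau} hold for every $\sigma\in(0,1)$ and every bounded domain $\Omega$ with smooth mean-convex boundary, with $C=C(f,\sigma,\Omega)$.
\end{thm}

The argument is of the type used by Sheng--Urbas--Wang \cite{SUW} in Euclidean space. The additional ingredient is an ambient function $\psi$ that is bounded on the graph of $u^\epsilon$ and strictly convex in its tangent directions, both uniformly in $\epsilon$.

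\begin{proof}
The proof of Theorem~\ref{thm:plateau} used \eqref{eq:operator} only to obtain \eqref{eq:uniform}, and \eqref{eq:height} was derived without \eqref{eq:uniform}. Since $\sum_i\kappa_i>0$, it is enough to bound $\kappa_{\max}$ on the graph $\Sigma$ of $u=u^\epsilon$. Below, $c$ and $C$ are positive constants independent of $\epsilon$.

\emph{The auxiliary function.} Fix $\rho\in C^\infty(\overline\Omega)$ that is positive in $\Omega$ and equals $d$ near $\partial\Omega$. At an interior minimum of $u$ we would have $A[u]\ge I_n$ and hence $\sigma\ge1$. Thus $u\ge\epsilon$, and \eqref{eq:height} gives
\[
c\le\frac{\rho+\epsilon}u\le C,\qquad u\le C .
\]
Put $\alpha=\sigma^2$. For any function $\phi$ on the half-space, the conformal change of metric gives
\[
\mathbf D^2\phi=x_{n+1}^{-1}D^2(x_{n+1}\phi)-x_{n+1}(\partial_{n+1}\phi)\,\bar g,
\]
where $D^2$ is the Euclidean Hessian. A unit tangent vector $\tau$ of $\Sigma$ has Euclidean length $u$, and $(\tau(u)/u)^2\le1-\sigma^2$ by \eqref{eq:first}. Therefore
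\begin{align*}
\mathbf D^2\Big(\frac{\rho(x)+\epsilon}{x_{n+1}}\Big)(\tau,\tau)&=\frac{\rho+\epsilon}u+\frac{D^2\rho(\tau,\tau)}u\ge c-Cu,\\
\mathbf D^2\big(-x_{n+1}^\alpha\big)(\tau,\tau)&=\alpha u^\alpha\Big(1-(1+\alpha)\frac{\tau(u)^2}{u^2}\Big)\ge\sigma^6u^\alpha .
\end{align*}
As $u\le Cu^\alpha$, there are constants $B_1,B_2>0$, independent of $\epsilon$, for which
\[
\psi=B_1\frac{\rho(x)+\epsilon}{x_{n+1}}-B_2\,x_{n+1}^\alpha
\]
satisfies $\mathbf D^2\psi(\tau,\tau)\ge1$ for all such $\tau$. The hyperbolic gradient of $(\rho+\epsilon)/x_{n+1}$ has length at most $|D\rho|+(\rho+\epsilon)/u$ on $\Sigma$, and that of $x_{n+1}^\alpha$ has length $\alpha u^\alpha$. Hence, on $\Sigma$,
\begin{equation}\label{eq:psi}
|\psi|+|\mathbf D\psi|\le C,\qquad
L\psi=\sum_if_i\,\mathbf D^2\psi(\tau_i,\tau_i)+\sigma\,\mathbf n(\psi)\ge\sum_if_i-C .
\end{equation}

\emph{The maximum principle.} Let $b=\sigma/2$, and let $\kappa_{\max}e^\psi/(\vartheta-b)$ attain its maximum $M$ at $X_0$. It suffices to bound $\kappa_1=\kappa_{\max}(X_0)$. By Theorem~\ref{thm:GS} we may assume that $X_0$ is interior. Apply Section~\ref{sec:setup} to $\varphi=M(\vartheta-b)e^{-\psi}$. Then $y_i=z_i-\psi_i$, where $z_i=\vartheta_i/(\vartheta-b)$. Using \eqref{eq:Ltheta}, \eqref{eq:psi}, $\vartheta/(\vartheta-b)\ge1+b$ and $a_i^2\le1$, we find
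\begin{align*}
\frac{L\varphi}\varphi&=\frac{L\vartheta}{\vartheta-b}-L\psi+\sum_if_i(y_i^2-z_i^2)\\
&\le C-(1+b)T+\sum_if_i\big(y_i^2-(z_i-a_i)^2\big).
\end{align*}
In \eqref{eq:support}, $Q\ge0$ by concavity. If $|\kappa_j|<\kappa_1$, then $j>m$ and the coefficient of $f_jy_j^2$ there exceeds $1$. Comparing the two inequalities gives
\[
C\ge\sigma\kappa_1+\sum_{i:\ |\kappa_i|\ge\kappa_1}f_i\Big(b\kappa_i^2+(z_i-a_i)^2-(z_i-\psi_i)^2\Big).
\]
The difference of squares equals $(\psi_i-a_i)(2z_i-a_i-\psi_i)$, which is at least $-C(1+|\kappa_i|)$ by \eqref{eq:first} and \eqref{eq:psi}. So every summand is nonnegative once $\kappa_1$ exceeds a constant independent of $\epsilon$, and in that case $\sigma\kappa_1\le C$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{And} M. T. Anderson, \emph{Complete minimal varieties in hyperbolic space}, Invent. Math. \textbf{69} (1982), 477--494.

\bibitem{Andrews} B. Andrews, \emph{Pinching estimates and motion of hypersurfaces by curvature functions}, J. Reine Angew. Math. \textbf{608} (2007), 17--33.

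\bibitem{BCD} S. Brendle, K. Choi and P. Daskalopoulos, \emph{Asymptotic behavior of flows by powers of the Gaussian curvature}, Acta Math. \textbf{219} (2017), 1--16.

\bibitem{CNS} L. Caffarelli, L. Nirenberg and J. Spruck, \emph{The Dirichlet problem for nonlinear second order elliptic equations, III}, Acta Math. \textbf{155} (1985), 261--301.

\bibitem{Dinew} S. Dinew, \emph{Interior estimates for $p$-plurisubharmonic functions}, arXiv:2006.12979.

\bibitem{Dong} W. Dong, \emph{Curvature estimates for $p$-convex hypersurfaces of prescribed curvature}, arXiv:2107.13387.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{GS00} B. Guan and J. Spruck, \emph{Hypersurfaces of constant mean curvature in hyperbolic space with prescribed asymptotic boundary at infinity}, Amer. J. Math. \textbf{122} (2000), 1039--1060.

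\bibitem{GS10} B. Guan and J. Spruck, \emph{Hypersurfaces of constant curvature in hyperbolic space II}, J. Eur. Math. Soc. \textbf{12} (2010), 797--817.

\bibitem{GS11} B. Guan and J. Spruck, \emph{Hypersurfaces of constant curvature in hyperbolic space}, arXiv:1010.4008.

\bibitem{GSS} B. Guan, J. Spruck and M. Szapiel, \emph{Hypersurfaces of constant curvature in hyperbolic space I}, J. Geom. Anal. \textbf{19} (2009), 772--795.

\bibitem{GSX} B. Guan, J. Spruck and L. Xiao, \emph{Interior curvature estimates and the asymptotic Plateau problem in hyperbolic space}, J. Differential Geom. \textbf{96} (2014), 201--222.

\bibitem{HL} F. R. Harvey and H. B. Lawson, Jr., \emph{$p$-convexity, $p$-plurisubharmonicity and the Levi problem}, arXiv:1111.3895.

\bibitem{Lu} S. Lu, \emph{On the asymptotic Plateau problem in hyperbolic space}, Proc. Amer. Math. Soc. \textbf{151} (2023).

\bibitem{MY} X. Mei and J. Yan, \emph{The asymptotic Plateau problem for hypersurfaces of constant $H_k$ curvature in hyperbolic space}, arXiv:2609.01104.

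\bibitem{RS} H. Rosenberg and J. Spruck, \emph{On the existence of convex hypersurfaces of constant Gauss curvature in hyperbolic space}, J. Differential Geom. \textbf{40} (1994), 379--409.

\bibitem{SUW} W. Sheng, J. Urbas and X.-J. Wang, \emph{Interior curvature bounds for a class of curvature equations}, Duke Math. J. \textbf{123} (2004), 235--264.

\bibitem{SS} S. Shi and Z. Sui, \emph{The asymptotic Plateau problem for $p$-convex hypersurfaces in hyperbolic space}, arXiv:2609.34751.

\bibitem{Wang} B. Wang, \emph{Hypersurfaces of constant higher order mean curvature in hyperbolic space with prescribed asymptotic boundary at infinity}, arXiv:2609.01565.

\bibitem{Xiao} L. Xiao, \emph{Curvature flow of complete hypersurfaces in hyperbolic space}, Geom. Dedicata \textbf{164} (2013), 357--383.

\bibitem{Yan} J. Yan, \emph{Global curvature estimates for $\sigma_k$ curvature equations with $k\ge n/2$}, arXiv:2608.25665.

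\end{thebibliography}

\end{document}
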